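\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newenvironment{pf}{{\noindent\bf Proof.\ }}{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\we}{\wedge}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dH}{\partial_H}
\begin{document}

\begin{center}
{\Large\bf On the quantization problem\\ for Nambu-Poisson brackets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
We prove that Nambu-Poisson brackets of order $n\ge3$ have only classical
formal deformations. For any reduced Nambu-Poisson algebra in
characteristic zero, every deformation of the bracket which keeps the
Filippov identity embeds, up to Casimir functions, into a product of
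Jacobian algebras. No locality, continuity or Leibniz rule is assumed.
We also show that, on a manifold whose tensor has a division property,
every differential deformation is equivalent to an essentially unique
Nambu-Jacobi bracket. An example built from an elliptic curve shows that
the division property cannot be omitted.

\section{Introduction}

In 1973 Nambu \cite{Na} proposed a mechanics in which the Poisson bracket
is replaced by the Jacobian
\begin{equation}\label{jac}
\{f_1,\dots,f_n\}=\det\left(\frac{\pa f_j}{\pa z_i}\right),
\end{equation}
and he asked for its quantum version. The role of the Jacobi identity is
played here by the {\em Filippov identity} \cite{Fi}
\begin{equation}\label{FI}
[X,[g_1,\dots,g_n]]=\sum_i[g_1,\dots,[X,g_i],\dots,g_n],
\qquad X=(f_1,\dots,f_{n-1}).
\end{equation}
A vector space with a skew-symmetric $n$-linear bracket obeying
(\ref{FI}) is a {\em Filippov algebra}. Following Takhtajan \cite{Ta}, a
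commutative associative algebra $A$ with a Filippov bracket which is a
derivation in each argument is a {\em Nambu-Poisson algebra} of order
$n$. For $A=C^\infty(M)$ such a bracket is given by an $n$-vector field
$\La$. An element of $A$ is a {\em Casimir} if all brackets containing
it vanish. The basic example is the {\em Jacobian algebra}
$J_n(K)=K[[z_1,\dots,z_n]]$ over a field $K$, with the bracket
(\ref{jac}).

For $n\ge3$ the Leibniz rule and the Filippov identity together force
$\La$ to be decomposable \cite{AG,Ga1,MVV}. The Filippov identity alone
is much weaker. Grabowski and Marmo \cite{GM1} singled out the linear
Nambu-Poisson tensors as the decomposable Filippov tensors, and they
built from any Lie algebra a Filippov algebra of any order, whose tensor
is in general not decomposable. One may therefore hope to quantize a
Nambu-Poisson bracket by keeping (\ref{FI}) and giving up the Leibniz
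rule. By a {\em formal deformation} we mean an $\hbar$-linear Filippov
bracket on $A[[\hbar]]$ of the form
\begin{equation}\label{def}
[f_1,\dots,f_n]=\{f_1,\dots,f_n\}+\sum_{k\ge1}\hbar^k\mu_k(f_1,\dots,f_n),
\end{equation}
where the $\mu_k$ are arbitrary skew-symmetric multilinear maps. For
$n=2$ the Moyal bracket is such a deformation, and star-commutators
provide one on every Poisson manifold \cite{BFFLS,Ko}.

For $n\ge3$ the problem was raised in \cite{Ta}. Dito, Flato, Sternheimer
and Takhtajan \cite[Section 2.1]{DFST} recorded that the Moyal-type
formulae fail, and left open the case of general multidifferential
$\mu_k$, already on $\R^3$. Their Zariski quantization changes the
algebra of observables and is not of the form (\ref{def}).
Hoppe \cite{Ho} excluded deformations of a certain natural type, and
Gautheron \cite{Ga2} proved the triviality of certain deformations
obeying the Leibniz rule for a star-product. The closest result is the
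theorem of Lecomte and Roger \cite{LR} that the Lie algebra of
divergence-free vector fields is rigid in dimension $\ge3$. From it Chen,
Ho and Takimi \cite{CHT} inferred the rigidity of the bracket of a volume
form on a compact $3$-manifold. These works concern the canonical
bracket or the bracket of a volume form.

We answer the question for all reduced Nambu-Poisson algebras, and so for
all Nambu-Poisson manifolds, with any singularities, and for all cochains
$\mu_k$. {\em Every formal deformation maps homomorphically to a product
of undeformed Jacobian algebras modulo constants, and the kernel contains
only series whose lowest coefficient is a Casimir} (Theorem \ref{main}).
Nothing is claimed about non-formal or matrix quantizations.

The reason is that for $n\ge3$ the deformed bracket remembers a
commutative product. Classically, a bracket containing both $u$ and $u^2$
vanishes. We show that at each order the square can be corrected so that
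this stays true, and that the corrected product is automatically
associative.

In Section 2 we attach a formal leaf to a regular point of an arbitrary
Nambu-Poisson algebra and prove some division lemmas on it.

In Section 3 we show that the relevant second cohomology vanishes and
deduce the main theorem.

In Section 4 we turn to differential deformations on manifolds, where a
global classification is possible, also across the zeros of $\La$
(Theorem \ref{diff}). We end with a polynomial tensor, vanishing on a
hypersurface, which has a deformation not equivalent to a first-order one.

\section{Nambu-Poisson algebras and formal leaves}

Throughout, $n\ge3$, the ground field $F$ has characteristic zero, and
commutative algebras have a unit. For a tuple $b$ we write
$\La_b=\{b,\cdot,\dots,\cdot\}$. We need the decomposability theorem over
rings with nilpotents. The proof uses the same substitution of a square
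as the proofs for manifolds.

\begin{Lem}\label{darb}
Let $B$ be a Nambu-Poisson algebra, $x_1,\dots,x_n\in B$ and
$w=\{x_1,\dots,x_n\}$. The derivations
$\pa_i=w^{-1}\{x_1,\dots,x_{i-1},\cdot\,,x_{i+1},\dots,x_n\}$ of
$B[w^{-1}]$ commute, $\pa_ix_j=\delta_{ij}$, and
$\{f_1,\dots,f_n\}=w\det(\pa_if_j)$ in $B[w^{-1}]$.
\end{Lem}
\begin{pf}
Let $b$ be an $(n-2)$-tuple. Both $\La_{f,b}$ and
$\La_{f^2,b}=2f\La_{f,b}$ preserve the bracket, whence
$\La_{f,b}\we\La_f=0$. We regard multiderivations as skew forms on the
module of K\"ahler differentials of $B[w^{-1}]$. Polarization gives
\begin{equation}\label{pol}
\La_{\alpha,b}\we\La_\beta+\La_{\beta,b}\we\La_\alpha=0
\end{equation}
for all differentials $\alpha,\beta$.

Take $\alpha=\beta=\D x_i$, and let $b$ consist of the $x_k$ with
$k\ne i,j$. We get $\pa_j\we\La_{x_i}=0$ for $j\ne i$. Contraction with
the $\D x_j$ shows that $\La_{x_i}$ is divisible by all these $\pa_j$. So
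$\La'=\La-w\,\pa_1\we\dots\we\pa_n$ is annihilated by every $\D x_i$.

Now let $\beta$ vanish on all $\pa_i$, and take $\alpha=\D x_1$,
$b=(x_3,\dots,x_n)$. Since $b$ is not empty, $\La_{\beta,b}=0$, and
(\ref{pol}) reads $\pa_2\we\La'_\beta=0$. Contracting with $\D x_2$ we
get $\La'_\beta=0$. Such $\beta$ and the $\D x_i$ span all differentials,
so $\La'=0$.

By (\ref{FI}), a commutator of hamiltonian derivations is a sum of
hamiltonian derivations. Hence $[\pa_i,\pa_j]$ is a combination of the
$\pa_k$. It kills all $x_k$, so it is zero.
\end{pf}

If $p:B\to S$ is a homomorphism of commutative algebras with $p(w)$
invertible, the {\em Taylor map}
$\tau f=\sum_\alpha p(\pa^\alpha f)z^\alpha/\alpha!$ is an algebra
homomorphism $B\to S[[z_1,\dots,z_n]]$, and by Lemma \ref{darb}
\begin{equation}\label{tay}
\tau\{f_1,\dots,f_n\}=\tau(w)\det(\pa\,\tau f_j/\pa z_i).
\end{equation}

A {\em point} of a Nambu-Poisson algebra $A$ is an algebra homomorphism
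$p:A\to K$ to a field. It is {\em regular} if $p(w)\ne0$ for some
$w=\{x_1,\dots,x_n\}$. Fix such $p$ and $x_i$. The {\em formal leaf}
through $p$ is $R=K[[z_1,\dots,z_n]]$ with the bracket
\[
\{r_1,\dots,r_n\}\,\nu=\D r_1\we\dots\we\D r_n,\qquad
\nu=\tau(w)^{-1}\D z_1\we\dots\we\D z_n .
\]
Thus $\tau:A\to R$ preserves products and brackets. Replacing $z_1$ by
$\int_0^{z_1}\tau(w)^{-1}\D z_1$ identifies $R$ with $J_n(K)$.

Multilinear maps from $A$ to $K$-spaces are the same as $K$-multilinear
maps from $K\otimes_FA$. So up to Theorem \ref{coh} we may assume that
$F=K$ and $p(x_i)=0$. We omit $\tau$ in $R$-valued expressions; for
instance, $\D u$ means $\D(\tau u)$, and $\D x_i=\D z_i$. We write
$r\equiv r'$ if $r-r'\in K$. If $\D u\ne0$, the powers of $u$ are
linearly independent in $R$.

Let $\Omega^j$ be the module of formal $j$-forms in the $z_i$. A {\em
polynomial map of degree $d$} on $A$ is the restriction of a symmetric
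$d$-linear map to the diagonal. A polynomial identity which holds off the
zero set of a non-zero polynomial map holds everywhere. We use this
without further mention.

\begin{Lem}\label{div}
Let $\omega$, $h_i$, $q$ be polynomial maps of degree $d$ on $A$.
\begin{description}
\item{(a)} If $\omega$ has values in $\Omega^j$, $j<n$, and
$\D u\we\omega(u)=0$, then $\omega(u)=\D u\we\beta(u)$ with $\beta$ of
degree $d-1$. In particular, $\omega=0$ if $d=0$.
\item{(b)} If the $h_i$ are $R$-valued and $c(u)=\sum_ih_i(u)\pa_iu$ lies
in $K$ for all $u$, then $c=0$.
\item{(c)} If $q$ is $R$-valued and $\D u\we\D q(u)=0$, then
$q(u)=\sum_{j=0}^dc_j(u)u^j$ with $K$-valued $c_j$ of degree $d-j$.
\item{(d)} If $\omega$ has values in closed $2$-forms and
$\D u\we\omega(u)=0$, then $\omega(u)=\D u\we\D m(u)$ with an $R$-valued
$m$ of degree $d-1$.
\end{description}
\end{Lem}
\begin{pf}
(a) Extend $\omega$ to $R\otimes A=\bigoplus_iRx_i\oplus N$, where $N$ is
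the common kernel of the $R$-linear functions $y_i=\pa_iu$. Then $\omega$
is a polynomial in the $y_i$ whose coefficients are polynomial maps on
$N$. The claim is the exactness, below the top degree, of the Koszul
complex of the variables $y_1,\dots,y_n$.

(b) Put $u_s=\frac12\sum x_i^2+su$. The equations
$\pa_iu_s=z_i+s\,\pa_iu=0$ have a solution $z(s)\in(sK[[s]])^n$.
Substituting it in the formula for $c(u_s)\in K[s]$ gives $c(u_s)=0$. The
coefficient of $s^{d+1}$ is $c(u)$.

(c) By (a), $\D q=\beta\,\D u$, and then $\D u\we\D\beta=0$. By induction
on $d$, $\beta$ has the stated form, and we integrate.

(d) This is the Godbillon-Vey algorithm. By (a), $\omega=\D u\we\beta$,
and $\D\beta$ satisfies the hypotheses in degree $d-1$. By induction
$\D\beta=\D u\we\D m'$. Hence $\beta+m'\D u$ is closed, and we take for
$m$ its primitive without constant term.
\end{pf}

Let $\dH$ be the Hochschild differential on maps $A^k\to R$. {\em A
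Hochschild cocycle $c:A^k\to R$, $k\ge1$, with values in $K$ is zero.}
Indeed, $u\,c(f_1,\dots,f_k)\equiv\pm c(u,f_1,\dots,f_{k-1})f_k$, and we
can choose $u$ with $\D u\notin K\,\D f_k$. In particular, a derivation
$A\to R$ with constant values is zero.

For a linear map $D:A\to R$ put
\[
\delta D(f_1,\dots,f_n)=\sum_i\{f_1,\dots,Df_i,\dots,f_n\}
-D\{f_1,\dots,f_n\}.
\]
If $D$ is a derivation, then $\delta D$ is a derivation in each argument.
For any $D$ and any $(n-2)$-tuple $b$,
\begin{equation}\label{sq}
\delta D(u,u^2,b)=\{u,\,D(u^2)-2uDu,\,b\}.
\end{equation}

\begin{Lem}\label{first}
Suppose that $\delta D(u,u^2,b)\equiv0$ for all $u$ and $b$. Then
$Df\equiv Vf+cf$ for a unique derivation $V:A\to R$ and a unique
$c\in K$. If moreover $D(v^i)\equiv0\equiv D(v^j)$ for some $1\le i<j$
and some $v$ with $\D v\ne0$, then $c=0$ and $Vv=0$.
\end{Lem}
\begin{pf}
Put $q(u)=D(u^2)-2uDu$. By Lemma \ref{div}(b) the right-hand side of
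(\ref{sq}) is zero, so $\D u\we\D q(u)=0$. By Lemma \ref{div}(c),
$q(u)\equiv-cu^2+2\ell(u)u$ with $c\in K$ and $\ell$ a linear functional.
For $Vf=Df+\ell(f)-cf$ the cocycle $\dH V$ has constant values. Hence $V$
is a derivation.

Next, suppose that $iv^{i-1}Vv+cv^i=k$ and $jv^{j-1}Vv+cv^j=k'$ are
constants. Then $(i-j)cv^j+jkv^{j-i}=ik'$, so $c=k=0$ and $Vv=0$. Applied
to $D=0$, this also proves uniqueness.
\end{pf}

By uniqueness, $V$ and $c$ depend linearly on $D$.

\section{Formal deformations of Nambu-Poisson brackets}

We keep the regular point $p$ and its leaf $R$. Let $\psi:A^n\to R$ be
skew-symmetric. For an $(n-1)$-tuple $X$ put $\psi_X=\psi(X,\cdot)$. We
call $\psi$ a {\em cocycle} if
\begin{equation}\label{coc}
\{X,\psi(g_1,\dots,g_n)\}-\sum_i\psi(g_1,\dots,\{X,g_i\},\dots,g_n)
\equiv\delta\psi_X(g_1,\dots,g_n)
\end{equation}
for all $X$ and $g_i$, and a {\em coboundary} if $\psi\equiv\delta\gamma$
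for a linear $\gamma:A\to R$. This is the linearization of (\ref{FI})
with coefficients in $R/K$ (cf. \cite{Ga1}), and coboundaries are
cocycles. The first step is to find the corrected square.

\begin{Lem}\label{square}
For every cocycle $\psi$ there is a symmetric bilinear map $m:A^2\to R$
such that, for all $u$ and all $(n-2)$-tuples $b$,
\begin{equation}\label{Q}
\psi(u,u^2,b)+\{u,m(u,u),b\}\equiv0 .
\end{equation}
\end{Lem}
\begin{pf}
Fix $u$ with $\D u\ne0$ and an $(n-3)$-tuple $a$. For $1\le i<j\le3$ the
tuple $X=(u^i,u^j,a)$ has $\{X,\cdot\}=0$, so $\delta\psi_X\equiv0$ by
(\ref{coc}). Also $\psi_X$ kills $u^i$ and $u^j$. By Lemma \ref{first},
$\psi_X\equiv V_{ij}$ for a derivation $V_{ij}$ with $V_{ij}u=0$. The
multiderivation $\delta V_{ij}$ has constant values, so
$\delta V_{ij}=0$.

{\em The derivation $W=V_{23}-2uV_{13}+3u^2V_{12}$ is zero.} Apply
(\ref{coc}) to an arbitrary tuple $Y$ and to $g=(u,u^2,u^3,a)$. The
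right-hand side vanishes, since each bracket in it contains two powers of
$u$. Since $V_{12}(u^3)=0$, we have $\psi(u,u^2,u^3,a)\equiv0$, and this
holds for every $a$. What remains of (\ref{coc}) is $W\{Y,u\}\equiv0$.

Take $v$ with $\D u\we\D v\ne0$, and $b$ such that $h=\{v,b,u\}$ is
non-zero in $R$. The choices $Y=(v^k,b)$, $k=1,2,3$, show that
\[
Wh=k_0,\qquad hWv+k_0v=k_1,\qquad 2vhWv+k_0v^2=k_2
\]
are constants. Then $2k_1v-k_0v^2=k_2$, so $k_0=k_1=0$ and $Wv=0$. Such
$v$ span $A$, so $W=0$.

{\em The derivation $V_{12}$ is tangent to the leaf}, that is, it belongs
to the $R$-span $T$ of the $\pa_i$. The module $\mathrm{Der}(A,R)/T$ is
isomorphic to the module of derivations killing the $x_i$, so it is
torsion-free. The operators $L_YV=\{Y,V\cdot\}-V\{Y,\cdot\}$ act on it,
and $L_Y(rV)=rL_YV+\{Y,r\}V$. From $\delta V_{ij}=0$ we see that
$L_YV_{ij}$ is a sum of hamiltonian vector fields of $R$. So $L_Y$ kills
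the class $\bar V_{ij}$ of $V_{ij}$. Choose $Y$ with $\{Y,u\}\ne0$ in $R$.
Applying $L_Y$ to the relation $W=0$ gives
$\bar V_{13}=3u\bar V_{12}$. Applying it again gives $\bar V_{12}=0$.

Now put $\Xi_u(a,f)=V_{12}f$. This is cubic in $u$ and multilinear in
$(a,f)$. The properties just proved are polynomial identities, so they
hold for all $u$.

{\em The map $\Xi_u$ is skew-symmetric.} It is skew in $a$, so we only
need $\Xi_u(v,a',v)=0$ when $n\ge4$. This element is a constant $k$,
because $\psi$ is skew. Therefore $\psi(u,u^2,v,a',v^2)\equiv2kv$.
Exchanging the roles of $u$ and $v$, we see that the same element is
$\equiv2k'u$ for a constant $k'$. Hence $k=0$ whenever
$\D u\we\D v\ne0$, and so always.

Being skew-symmetric and tangent in its last argument, $\Xi_u$ is an
$(n-2)$-vector field on the leaf:
\[
\Xi_u(b)\,\nu=\omega(u)\we\D b_1\we\dots\we\D b_{n-2}
\]
for a $2$-form $\omega(u)$, cubic in $u$. The equation $\delta V_{12}=0$
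says that $V_{12}$ preserves $\nu$. As $a$ is arbitrary, this means
$\D\omega(u)=0$. Similarly, $V_{12}u=0$ means $\D u\we\omega(u)=0$. By
Lemma \ref{div}(d), $\omega(u)=-\D u\we\D m(u,u)$, which is (\ref{Q}).
\end{pf}

Associativity of the corrected product follows from (\ref{Q}) alone.

\begin{Lem}\label{assoc}
The map $m$ in Lemma \ref{square} can be chosen so that $\dH m=0$.
\end{Lem}
\begin{pf}
On $A\oplus\ep R$, where $\ep^2=0$, consider the commutative product and
the skew-symmetric bracket
\begin{align*}
(f+\ep r)*(g+\ep s)&=fg+\ep\,(m(f,g)+fs+rg),\\
[f_1+\ep r_1,\dots,f_n+\ep r_n]&=\{f_1,\dots,f_n\}
+\ep\Bigl(\psi(f_1,\dots,f_n)+\sum_i\{f_1,\dots,r_i,\dots,f_n\}\Bigr).
\end{align*}
The values of the bracket are taken modulo $\ep K$. By (\ref{Q}),
$[U,U*U,\dots]=0$ for all $U\in A\oplus\ep R$. Polarization gives
$2[U,U*U',\dots]=[U*U,U',\dots]$, and the same rule holds in any pair of
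slots. Using it twice, in both orders, we get
\[
4[u,v,u*(v*f),a]=[u*u,v*v,f,a]=4[u,v,v*(u*f),a].
\]
Since $u*(v*f)-v*(u*f)=\ep\,\dH m(u,f,v)$, it follows that
$\{u,v,\dH m(u,f,v),a\}\equiv0$. By Lemma \ref{div}(b) this bracket is
zero. So, for fixed $f$, the skew bilinear map $B(u,v)=\dH m(u,f,v)$
satisfies
\[
\D u\we\D v\we\D B(u,v)=0 .
\]

We solve this equation with Lemma \ref{div}(a). First,
$\D v\we\D B(u,v)=\D u\we\beta(v)$ for a unique $1$-form $\beta(v)$,
quadratic in $v$. Multiplying by $\D v$ we find $\D v\we\beta(v)=0$, so
$\beta(v)=\alpha(v)\D v$ with $\alpha$ linear. Then
$\D v\we(\D B+\alpha(v)\D u)=0$, so $\D B+\alpha(v)\D u=\alpha'(u)\D v$.
As $B(u,u)=0$, we have $\alpha'=\alpha$.

Differentiating, we get $\D\alpha(u)\we\D v=\D\alpha(v)\we\D u$. This
implies $\D u\we\D\alpha(u)=0$, so $\alpha(u)\equiv cu$ by Lemma
\ref{div}(c). The same equation then gives $c=0$. Thus $\alpha$ has
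constant values, and
\[
\dH m(u,f,v)\equiv u\,k(f,v)-k(f,u)\,v
\]
for a unique bilinear form $k:A^2\to K$.

Since $m$ is symmetric, the cyclic sum of $\dH m(u,f,v)$ vanishes. Hence
the cyclic sum of $(k(f,v)-k(v,f))\D u$ vanishes. Choosing $\D u$ outside
the $K$-span of $\D f$ and $\D v$, we see that $k$ is symmetric.
Therefore the Hochschild cocycle $\dH(m-k)$ has constant values, and is
zero. Replacing $m$ by $m-k$ does not affect (\ref{Q}).
\end{pf}

If the square needs no correction, the cocycle is trivial.

\begin{Lem}\label{cyc}
A cocycle with $\psi(u,u^2,b)\equiv0$ for all $u$ and $b$ is a
coboundary.
\end{Lem}
\begin{pf}
Apply (\ref{coc}) to $g=(u,u^2,b)$. The left-hand side is $\equiv0$ by
the hypothesis and its polarization. So Lemma \ref{first} applies to
$\psi_X$ and gives $\psi_Xf\equiv V_Xf+c_Xf$. If $v$ is an entry of $X$,
then $\psi_X(v)\equiv0\equiv\psi_X(v^2)$, so $c_X=0$ and $V_Xv=0$. Thus
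$\Pi(X,f)=V_Xf$ is a skew-symmetric multiderivation with $\Pi\equiv\psi$.
For $\Pi$, the difference of the two sides of (\ref{coc}) is a derivation
in $g_1$ with constant values, so it is zero.

Consequently $B=A\oplus\ep R$, with the product and bracket from the
previous proof for $m=0$ and $\psi=\Pi$, is a Nambu-Poisson algebra. Now
the bracket is not reduced modulo $\ep K$. Form the Taylor map
$\tilde\tau$ of $B$ for the same $x_i$ and the homomorphism
$f+\ep r\mapsto p(f)+\ep r(0)\in K[\ep]$. The derivations of Lemma
\ref{darb} reduce to the old ones modulo $\ep R$, and act on $\ep R$ as
$\pa/\pa z_i$. Hence $\tilde\tau(f+\ep r)=\tau f+\ep(\gamma f+r)$ for a
linear map $\gamma$. Write
$\tilde\tau[x_1,\dots,x_n]=\tau(w)(1+\ep h)$. The coefficient of $\ep$ in
(\ref{tay}) is
\[
\Pi=\delta\gamma+h\,\{\cdot,\dots,\cdot\}.
\]
The last term equals $\delta\zeta$ for any formal vector field $\zeta$
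whose divergence with respect to $\nu$ is $h$.
\end{pf}

We call a point $p:A\to K$ {\em smooth} if every symmetric Hochschild
$2$-cocycle $A^2\to K$ is a coboundary, where $A$ acts on $K$ through
$p$. All points of a polynomial algebra are smooth, since its commutative
extensions split. The three lemmas combine as follows.

\begin{Theo}\label{coh}
If $p$ is a regular smooth point of a Nambu-Poisson algebra of order
$n\ge3$, then every cocycle with values in the formal leaf through $p$ is
a coboundary.
\end{Theo}
\begin{pf}
Take $m$ from Lemma \ref{assoc}. The $A$-module $R$ is complete for the
filtration by degree, and the quotients of this filtration are sums of
copies of $K$. By smoothness and successive approximation,
$m=\dH\gamma$ for some $\gamma:A\to R$. Then
$m(u,u)=2u\gamma u-\gamma(u^2)$. By (\ref{sq}) and (\ref{Q}), the cocycle
$\psi-\delta\gamma$ satisfies the hypothesis of Lemma \ref{cyc}.
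\end{pf}

\begin{Lem}\label{smooth}
The following points are smooth:
\begin{description}
\item{(a)} the maps $A\to A_{\mathfrak p}$, where $A$ is reduced and
$\mathfrak p$ is a minimal prime ideal;
\item{(b)} the evaluations $C^\infty(M)\to\R$ at points of a manifold.
\end{description}
\end{Lem}
\begin{pf}
A symmetric cocycle defines a commutative square-zero extension $E$ of
$A$ by $\ep K$. The cocycle is a coboundary if $p$ lifts to an algebra
homomorphism $E\to K[\ep]$ which is the identity on $\ep K$. To construct
it we may localize at the kernel of $p$.

In case (a) the localized algebra is an extension of the field
$K=A_{\mathfrak p}$. It splits, because field extensions in
characteristic zero are formally smooth \cite[Theorem 26.9]{Mat}.

In case (b) it is an extension of the algebra of germs. Let
$\mathfrak M$ be its maximal ideal. It suffices to show that
$\ep\notin\mathfrak M^2$. Otherwise $\ep=\sum\tilde y_j\tilde h_j$, where
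the $\tilde y_j$ lift coordinates $y_j$ centred at the point and
$\tilde h_j\in\mathfrak M$. The images in the algebra of germs satisfy
$\sum y_jh_j=0$. The $y_j$ form a regular sequence, so
$h_j=\sum c_{jk}y_k$ with a skew matrix $(c_{jk})$. Lifting this matrix
and using $\ep\mathfrak M=0$, we obtain $\ep=0$, a contradiction.
\end{pf}

For a reduced algebra $A$, let $\cal P$ be the set of regular points of
type (a). For $A=C^\infty(M)$ we may instead take the regular points of
type (b), that is, the points where $\La\ne0$.

\begin{Theo}\label{main}
Let $A$ be a reduced Nambu-Poisson algebra of order $n\ge3$ over a field
$F$ of characteristic zero. Equip $A[[\hbar]]$ with an arbitrary formal
deformation of the bracket. Then for each point $p:A\to K$ in $\cal P$
there is an $F[[\hbar]]$-linear homomorphism of Filippov algebras
\[
G_p:A[[\hbar]]\longrightarrow\bigl(J_n(K)/K\bigr)[[\hbar]]
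\]
which reduces modulo $\hbar$ to the Taylor map along the leaf through
$p$. The bracket on the right is the undeformed Jacobian. If a non-zero
series lies in the ideal $I=\bigcap_p\ker G_p$, then its lowest non-zero
coefficient is a Casimir.
\end{Theo}
\begin{pf}
Suppose that $G=\tau+\hbar\gamma_1+\dots+\hbar^{k-1}\gamma_{k-1}$
satisfies, modulo constants,
\[
G[f_1,\dots,f_n]-\{Gf_1,\dots,Gf_n\}
=\hbar^k\psi(f_1,\dots,f_n)+O(\hbar^{k+1}).
\]
Apply $G$ to the Filippov identity of the deformed bracket and subtract
the Filippov identity of $R$. The coefficient of $\hbar^k$ is
(\ref{coc}), so $\psi$ is a cocycle. By Lemma \ref{smooth} and Theorem
\ref{coh}, $\psi\equiv\delta\gamma_k$. Adding $\hbar^k\gamma_k$ to $G$
removes the error in order $k$. This constructs $G_p$.

Let $f$ be the lowest coefficient of an element of $I$. Its Taylor series
at each $p\in\cal P$ is constant. So every bracket $\{f,X\}$ is killed by
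all $p\in\cal P$. It is trivially killed by the non-regular points of the
same type. The kernels of all points of type (a), or of type (b),
intersect in zero. Hence $\{f,X\}=0$.
\end{pf}

\begin{Cor}\label{ids}
The Filippov algebra $A[[\hbar]]/I$ satisfies every polynomial identity
of the Jacobian bracket on ${\mathbb Q}[z_1,\dots,z_n]$.
\end{Cor}
\begin{pf}
It suffices to consider multilinear identities. They extend to $J_n(K)$
by linearity and continuity, and $A[[\hbar]]/I$ embeds in the product of
the targets of the $G_p$.
\end{pf}

For $n=2$ both statements are false. The Lie algebra of formal vector
fields in two variables satisfies a non-trivial identity, whereas the
Weyl algebra, and hence the Moyal bracket, satisfies none.

\medskip\noindent
{\bf Example 1.} The exception for Casimirs is unavoidable. Let $N$ be a
closed $n$-manifold with a volume form, and let $M=N\times\R$ carry the
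bracket along $N$. Then $C^\infty(M)$ is the direct sum of two ideals of
the Filippov algebra: the functions with zero average over each copy of
$N$, and the abelian ideal $C^\infty(\R)$ of Casimirs. Any Filippov
bracket on the vector space $C^\infty(\R)$, multiplied by $\hbar$, gives
a formal deformation.

\section{Differential deformations on Nambu-Poisson manifolds}

Let $\La$ be a Nambu-Poisson tensor of order $n\ge3$ on $M$, and suppose
that the set $M_0$ where $\La\ne0$ is dense. A formal deformation is {\em
differential} if each $\mu_k$ is a multidifferential operator of finite
order. It is {\em Nambu-Jacobi} if each $\mu_k$ has order $\le1$ in every
argument (cf. \cite{MVV,GM2}). An {\em equivalence} is a series
$T=\mathrm{id}+\sum_{k\ge1}\hbar^kT_k$ of differential operators. It
transforms the bracket into $T[T^{-1}f_1,\dots,T^{-1}f_n]$. In
particular, $\mathrm{id}+\hbar^k\gamma$ replaces $\mu_k$ by
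$\mu_k-\delta\gamma$ and keeps the lower terms.

If $\gamma$ has order $d$ and principal symbol $g$, then the symbol of
$\delta\gamma$ in total order $n+d$ is
\begin{equation}\label{sym}
\La(\xi_1,\dots,\xi_n)\,Q(\xi_1,\dots,\xi_n),\qquad
Q=\sum_ig(\xi_i)-g\Bigl(\sum_i\xi_i\Bigr).
\end{equation}
Here $Q(\xi,\xi,0,\dots,0)=(2-2^d)g(\xi)$. Hence:
\begin{description}
\item{$(*)$} if $\delta\gamma$ has total order $\le n+1$, then $\gamma$
has order $\le1$.
\end{description}

\begin{Lem}\label{const}
Let $\La=\pa_{z_1}\we\dots\we\pa_{z_n}$ on $P=\R[z,t]$, where $t$ is a
finite set of further variables. Let $S$ be a skew-symmetric
$n$-differential operator with constant coefficients, homogeneous of
total order $n+d$, $d\ge1$. If $S$ satisfies {\rm(\ref{coc})} as an
equality in $P$, then $S=\delta(g(\pa))$ for a homogeneous polynomial $g$
of degree $d$.
\end{Lem}
\begin{pf}
The Taylor map at the origin is the restriction $\tau$ to $t=0$. By
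Theorem \ref{coh}, $\tau S\equiv\delta\gamma$. Passing to a homogeneous
component, we may assume that $\gamma$ lowers degrees by $d$.

Put $\pa_i=\pa_{z_i}$ and $\gamma_i=\pa_i\gamma-\gamma\pa_i$. Since $S$
and $\La$ commute with translations, $\delta\gamma_i\equiv0$. The map
$\gamma_i$ lowers degrees by at least $2$. So
$\gamma_i(v)\equiv0\equiv\gamma_i(v^2)$ for every linear function $v$,
and Lemma \ref{first} gives $\gamma_i\equiv0$.

Consequently the functionals $\kappa_i(f)=(\pa_i\gamma f)(0)$ satisfy
$\kappa_i(\pa^\alpha f)=(\pa^\alpha\pa_i\gamma f)(0)$ for all
derivatives $\pa^\alpha$ in the $z$-variables. In particular,
$\kappa_i\pa_j=\kappa_j\pa_i$. Write $\kappa_i(f)=(k_i(\pa)f)(0)$, where
$k_i$ is a polynomial of degree $d+1$. Let $\zeta_i$ be the symbol of
$\pa_i$. Then $\zeta_jk_i=\zeta_ik_j$, so $k_i=\zeta_ig$ for a
homogeneous $g$ of degree $d$. Comparing Taylor coefficients, we get
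$\gamma\equiv\tau\,g(\pa)$.

Thus $S'=S-\delta(g(\pa))$ has constant coefficients, and $\tau S'$ has
constant values. So $\pa_1S'(f_1,\dots,f_n)$ always vanishes at the
origin. The symbol of $\pa_1S'$ is therefore zero, and $S'=0$.
\end{pf}

We say that $\La$ has the {\em division property} if, for every open
$U\subset M$, a smooth function $\phi$ on $U\cap M_0$ extends smoothly to
$U$ whenever $\phi\La$ does. This holds in each of the following cases.
\begin{description}
\item{(i)} $\La$ has no zeros.
\item{(ii)} At each zero of $\La$, two of its coefficients $y_1,y_2$ have
independent differentials. Indeed, if $\phi y_1=a_1$ and $\phi y_2=a_2$,
then $a_1y_2=a_2y_1$, so $a_1$ is divisible by $y_1$. This covers all the
linear tensors listed in \cite{GM1}, except the products of a linear
function and a constant tensor.
\item{(iii)} $\La$ is real analytic, and at each point the germs of its
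coefficients $\La_I$ have no common factor. Indeed, the analytic
solutions of $a_I\La_J=a_J\La_I$ are then the multiples of $\La$. The
same holds for smooth solutions, since the smooth germs form a flat
module over the analytic germs \cite[Chapter VI]{Ma}.
\end{description}

\begin{Theo}\label{diff}
Let $\La$ be a Nambu-Poisson tensor of order $n\ge3$, non-zero on a dense
set, with the division property.
\begin{description}
\item{(a)} Every differential deformation of its bracket is equivalent to
a Nambu-Jacobi one. If all $\mu_k$ vanish on constants, it is equivalent
to the bracket of a formal Nambu-Poisson tensor
$\La+\hbar\La_1+\hbar^2\La_2+\cdots$.
\item{(b)} Every equivalence between two Nambu-Jacobi deformations is a
product of operators $\exp(\hbar^kD_k)$, $k\ge1$, with $D_k$ of order
$\le1$. That is, it is a formal diffeomorphism composed with
multiplication by a formal function.
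\end{description}
\end{Theo}
\begin{pf}
(a) Suppose that $\mu_1,\dots,\mu_{k-1}$ have order $\le1$ in each
argument, and that $\mu_k$ has total order $n+d$ with $d\ge1$. Let $S$ be
its principal symbol. By the Filippov identity, $\mu_k$ satisfies
(\ref{coc}) as an equality in $C^\infty(M)$, up to terms of total order
$\le2n$. Taking symbols in total order $2n+d$, we see that at each
$x\in M_0$ the constant operator $S_x$ satisfies (\ref{coc}) for the
constant decomposable tensor $\La_x$. By Lemma \ref{const}, $S=\La Q$ on
$M_0$, with $Q$ as in (\ref{sym}). If $d=1$, then $Q=0$ and $S=0$. So let
$d\ge2$.

We claim that $Q$ extends smoothly to $M$. Work in a chart. A coefficient
$\La_I$ is the value of $\La(\xi)$ at a tuple $\xi^0$ of coordinate
covectors. Expand $S=\La Q$ in powers of $\xi-\xi^0$ and solve
recursively. This shows that the coefficients of $\La_I^{d+1}Q$ are
polynomials in those of $S$ and $\La$, so they extend smoothly. Hence,
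for large $N$, the product of $Q$ with any $N$ coefficients of $\La$
extends smoothly. The division property allows us to replace $N$ by
$N-1$, and so on down to $N=0$.

Thus $g(\xi)=Q(\xi,\xi,0,\dots,0)/(2-2^d)$ is a smooth symbol on $M$.
Choose an operator $\gamma$ with principal symbol $g$ and $\gamma1=0$.
The equivalence $\mathrm{id}+\hbar^k\gamma$ lowers the total order of
$\mu_k$. After finitely many steps this order is at most $n$.

For fixed $f_2,\dots,f_{n-1}$, the operator
$[1,f_2,\dots,f_{n-1},\cdot\,]=\sum_{j\ge1}\hbar^jD_j$ is a derivation of
the deformed bracket. Hence $\delta D_k$ is a sum of compositions of
$D_j$ and $\mu_{k-j}$, $0<j<k$, and has total order $\le n+1$. By $(*)$,
$D_k$ has order $\le1$. By skew-symmetry, the terms of $\mu_k$ in which
some argument is not differentiated have order $\le1$ in every argument.
So do the remaining terms, because their total order is $\le n$.

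This completes the induction on $k$, and the product of the equivalences
converges $\hbar$-adically. All of them fix $1$. So, if the $\mu_k$
vanish on constants, the resulting operators do as well, and they are
$n$-vector fields.

(b) Let $T=\mathrm{id}+\hbar^kT_k+\cdots$ be such an equivalence. Then
$\delta T_k$ has total order $\le n$, so $T_k$ has order $\le1$ by $(*)$.
The equivalence $\exp(-\hbar^kT_k)$ preserves the class of Nambu-Jacobi
deformations. Compose $T$ with it and continue.
\end{pf}

In particular, we get the answer to the question left open in
\cite{DFST}.

\begin{Cor}
Let $\La$ be dual to a volume form $\nu$ on a manifold $M$ of dimension
$n\ge3$ with $H^1(M,\R)=H^n(M,\R)=0$, for instance the canonical tensor
on $\R^n$. Then every differential deformation of its bracket is
equivalent to the undeformed one.
\end{Cor}
\begin{pf}
We may assume that the deformation is Nambu-Jacobi. Let $\mu_k$ be its
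lowest non-zero correction. Then
$\mu_k(1,f_2,\dots,f_n)\,\nu=\theta\we\D f_2\we\dots\we\D f_n$ for a
$1$-form $\theta$. The vector fields $\mu_k(1,f_2,\dots,f_{n-1},\cdot)$
preserve $\La$, so $\theta$ is closed, and $\theta=\D\phi$. Regard $\phi$
as a multiplication operator. Then $\mu_k-\delta\phi$ vanishes on
constants, so it equals $h\La$ for a function $h$. Since $H^n(M,\R)=0$,
$h$ is the divergence of a vector field $\zeta$. The equivalence
$\exp(\hbar^k(\phi+\zeta))$ removes $\mu_k$, and we continue by
induction.
\end{pf}

\medskip\noindent
{\bf Example 2.} Without the division property, Theorem \ref{diff}(a)
fails even for polynomial tensors. On $\R^n\times\R$ take
\[
\La=t^{2n-2}\,\pa_{z_1}\we\dots\we\pa_{z_n}.
\]
We use the deformation of the cusp $y^2=x^3$ into the elliptic curve
$y^2=x^3+\hbar x$. The idea of regarding commutative deformations of
singular curves as quantizations appears in \cite{FK}.

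For $j\ge2$ put $e_j=t^j$ if $j$ is even, and
$e_j=t^j\sqrt{1+\hbar t^{-4}}$ if $j$ is odd. Let
$E\subset\R[t,t^{-1}][[\hbar]]$ be the closed $\R[[\hbar]]$-span of the
$e_j$. It is closed under multiplication: $e_ie_j=e_{i+j}$ unless both
indices are odd, and then $e_ie_j=e_{i+j}+\hbar e_{i+j-4}$.

We look for an operator
\[
\Sigma=\mathrm{id}+\sum_{k\ge1}\hbar^kt^{-4k}c_k(t\pa_t),
\]
with polynomials $c_k$, such that $\Sigma t^j\in E$ for all $j\ge2$. This
condition puts no restriction on $c_k(j)$ when $j-4k\ge2$. For the
finitely many $j$ with $2\le j<4k+2$, it prescribes $c_k(j)$ in terms of
$c_1(j),\dots,c_{k-1}(j)$. So the $c_k$ can be chosen one after another
by interpolation. The values of $c_1$ at $2,3,4,5$ must be
$0,\frac12,0,\frac12$, and we take for $c_1$ the cubic with these values.
Its leading coefficient is $\frac13$.

The operator $\Phi=\Sigma\circ t^2$ maps $\R[t][[\hbar]]$ onto $E$. For
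$t\ne0$ define
\[
[f_1,\dots,f_n]=\Phi^{-1}\det\left(\frac{\pa\,\Phi f_j}{\pa z_i}\right).
\]
This is a Filippov bracket which reduces to $\La$ at $\hbar=0$. Its terms
$\mu_k$ are multidifferential operators whose coefficients are Laurent
polynomials in $t$. Since $E$ is closed under multiplication, the $\mu_k$
send polynomials to polynomials. Evaluating them on monomials, we see
that their coefficients have no poles. Thus we have a differential
deformation on the whole of $\R^{n+1}$.

For $t\ne0$ we have $\mu_1=\delta\gamma$, where
$\gamma=\frac13t^{-1}\pa_t^3+{}$terms of lower order. If an equivalence
$T$ made the deformation Nambu-Jacobi, then $\gamma-T_1$ would have order
$\le1$ for $t\ne0$, by $(*)$. This is impossible, because $T_1$ has
smooth coefficients. The deformation is nevertheless classical in the
sense of Theorem \ref{main}: $\Phi$ turns it into a Jacobian bracket
whose parameter runs over an elliptic curve.

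\end{document}
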